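\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Conic divisorial ideals and syzygies of polytopes with long edges]{Conic divisorial ideals of Ehrhart rings and their applications to syzygies of polytopes with long edges}
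\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the syzygies of the Ehrhart ring of a lattice polytope together with those of all its conic divisorial ideals.
By moving through the cells that index the conic classes, we prove a vanishing theorem for their Koszul homology which involves only the dimension and the length of the shortest edge.
As an application, a $d$-dimensional lattice polytope satisfies Property $N_p$ over every field as soon as each of its edges has lattice length at least $d(d+1)+p$.
Equivalently, a line bundle on a projective toric variety with arbitrary singularities satisfies $N_p$ if it has at least this degree on every invariant curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The rings considered in this paper are the toric rings attached to lattice polytopes, and we begin by fixing their description.
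Let $P\subset\RR^d$ be a $d$-dimensional lattice polytope. We put $\sfM\coloneqq\ZZ^{d+1}$ and $\sfM_\RR\coloneqq\RR^{d+1}$, and write $\deg z$ for the last coordinate of $z\in\sfM_\RR$. We set
$$
C\coloneqq\RR_{\ge0}\,(P\times\{1\})\subset\sfM_\RR,\qquad \calA\coloneqq(P\times\{1\})\cap\sfM .
$$
The \emph{Ehrhart ring} of $P$ over a field $\kk$ is the normal toric ring
$$
R\coloneqq\kk[t^m\mid m\in C\cap\sfM].
$$
It is a graded module over the standard graded polynomial ring $S\coloneqq\kk[X_y\mid y\in\calA]$, where $X_y$ acts as $t^y$.

\begin{definition}
\label{def_Np}
Let $p\ge0$. We say that $P$ satisfies \emph{Property $N_p$} if $S\rightarrow R$ is surjective and $\Tor^S_j(R,\kk)$ is concentrated in degree $j+1$ for all $1\le j\le p$.
\end{definition}

Thus $N_0$ is the integer decomposition property, and $N_1$ requires in addition that the toric ideal be generated by quadrics. For $p\ge2$, the next $p-1$ steps of the minimal free resolution must be linear.
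For smooth projective varieties, the theorems of Green \cite{Gre} and Ein--Lazarsfeld \cite{EL} show that each additional very ample summand of a line bundle gives one more linear step.
For polytopes, the following two results are the closest to ours.
Recall that the \emph{lattice length} of an edge is the ratio of its edge vector to the primitive integer vector in the same direction.

\begin{theorem}
\label{known_thm}
Let $P$ be a $d$-dimensional lattice polytope.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite{HSS}; see \cite{EW,LTZ,BGT} for $p=0$)}
Assume that $\mathrm{char}\,\kk=0$. If $P=\ell Q$ for a lattice polytope $Q$ and a positive integer $\ell\ge d-1+p$, then $P$ satisfies $N_p$.
\item {\rm (\cite{Gub,HH})}
If each edge of $P$ has lattice length at least $2d(d+1)$, then $P$ satisfies $N_0$.
\end{enumerate}
\end{theorem}

The proof of (1) uses Castelnuovo--Mumford regularity with respect to the line bundle of $Q$. It therefore needs the edge lengths of $P$ to have a large common divisor, and gives nothing when they are large but unrelated.
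At the Oberwolfach workshop \cite{HHM} it was asked whether long edges alone force $N_0$, or in geometric terms, how deep inside the nef cone a line bundle must lie in order to be projectively normal.
Gubeladze \cite{Gub} answered this with the bound $4d(d+1)$, which Haase and Hofmann \cite{HH} improved to the one in (2).
For equations and higher syzygies the corresponding question is the following.

\begin{problem}
\label{problem}
Is there a number, depending only on $d$ and $p$, such that every $d$-dimensional lattice polytope whose edges are at least that long satisfies $N_p$?
Can it be taken of the form $c(d)+p$, as in the case of dilations?
\end{problem}

We know of no published bound of this kind for any $p\ge1$.
We understand that L.~Song and H.~Wen have reached the bound $d-1+p$ for a class of smooth toric varieties whose fans satisfy additional conditions, including a unimodularity condition; we do not use their result.
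Our main theorem answers both parts of Problem~\ref{problem} for all lattice polytopes and in all characteristics.

\begin{theorem}[{see Theorem~\ref{thm_Np}}]
\label{main_intro}
Let $P$ be a $d$-dimensional lattice polytope and let $p\ge0$. If each edge of $P$ has lattice length at least $d(d+1)+p$, then $P$ satisfies $N_p$.
\end{theorem}

The proof does not treat $R$ alone. For each \emph{real} vector $z\in\sfM_\RR$, we consider the graded $R$-module
$$
T_z\coloneqq\bigoplus_{m\in\sfM,\ m+z\in C}\kk\, t^m .
$$
These are the \emph{conic divisorial ideals} of $R$ in the sense of \cite{BG,Bru}, and $T_0=R$.
Higashitani and Nakajima \cite{HN} classified the conic classes of Hibi rings through the cells of a periodic hyperplane arrangement.
Following \cite{SpVdB}, they then used Koszul complexes to reduce each class to classes already treated, and so constructed non-commutative crepant resolutions.
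We apply the description of the family of conic classes by cells to syzygies.
Since $\deg z$ is a real number, the family contains a substitute for the polytope $Q$ of Theorem~\ref{known_thm}(1) even when no such lattice polytope exists.
What we actually prove is the following.

\begin{theorem}[{see Theorem~\ref{thm_vanishing} and Lemma~\ref{lem_tor}}]
\label{conic_intro}
Assume that each edge of $P$ has lattice length at least $\ell$, where $\ell\ge d$. Then, for all $z\in\sfM_\RR$ and $j\ge0$, we have
$$
\Tor^S_j(T_z,\kk)_n=0\qquad\text{whenever}\qquad n+\deg z\ \ge\ j+1+\frac{j+d(d+1)}{\ell}.
$$
\end{theorem}

In this statement the term $j/\ell$ is optimal (see Example~\ref{ex_sharp}).
We do not claim that the constant $d(d+1)$ is optimal. In particular, we do not decide whether Theorem~\ref{main_intro} holds with the bound $d-1+p$ (see Remark~\ref{rem_bounds}).

Some further ideas in the proof have earlier sources.
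Separating a boundary layer, treated by induction on the dimension, from an inner part, treated with lattice parallelepipeds, is the strategy of \cite{Gub} for $N_0$.
Gaining one linear step for each unit of positivity is the pattern of the regularity arguments in \cite{GP,HSS}.
Our labeled cubical complex is modeled on the cellular resolutions of \cite{BS}.

\medskip

The paper is arranged as follows.
In Section~\ref{sec_conic}, we describe the Koszul complexes of conic divisorial ideals and determine how they change across a wall of the arrangement (see Proposition~\ref{prop_wall}).
In Section~\ref{sec_vanishing}, we prove the vanishing theorem (see Theorem~\ref{thm_vanishing}).
In Section~\ref{sec_Np}, we deduce Property $N_p$ and give examples.

\subsection*{Notations and Conventions}
The field $\kk$ is arbitrary, and all chain complexes have coefficients in $\kk$.
For $z,z'\in\sfM_\RR$, we write $z'\le z$ if $z-z'\in C$.
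For a subset $J\subset\calA$, we put $\Sigma J\coloneqq\sum_{y\in J}y$, so that $\deg\Sigma J=|J|$.
For a face $G$ of $P$, we denote by $C_G$ the cone over $G\times\{1\}$ and by $L_G$ its linear span, and we put $\calA_G\coloneqq\calA\cap C_G$.

\section{Conic divisorial ideals of Ehrhart rings}
\label{sec_conic}

\subsection{Preliminaries on conic divisorial ideals}
Assume that $d\ge1$. For a facet $G$ of $P$, let $\sigma_G$ be the primitive integral linear form on $\sfM_\RR$ which vanishes on $C_G$ and is non-negative on $C$. Then
$$
C=\{z\in\sfM_\RR\mid\sigma_G(z)\ge0\text{ for all facets }G\}.
$$
Hence $t^m\in T_z$ if and only if $\sigma_G(m)\ge\lceil\sigma_G(-z)\rceil$ for all $G$. This is the usual definition of a conic divisorial ideal (see \cite[Definition~1.1]{HN}).
In particular, $T_z$ depends only on the cell containing $z$ in the decomposition of $\sfM_\RR$ by the \emph{walls}
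$$
\{z\in\sfM_\RR\mid\sigma_G(z)=k\}\qquad(G\text{ a facet},\ k\in\ZZ).
$$
Translating $z$ by an element of $\sfM$ only shifts the grading of $T_z$.

\begin{example}
\label{ex_segment}
Let $P=[0,\ell]$ with $\ell$ a positive integer. Then $R$ is the $\ell$-th Veronese subring of $\kk[x_0,x_1]$, and the two forms $\sigma_0,\sigma_1$ satisfy $\sigma_0+\sigma_1=\ell\deg$.
Let $k\ge0$ be an integer and let $0<\epsilon<1$. If $\sigma_0(z)=k+1-\epsilon$ and $\sigma_1(z)=1-\epsilon$, then
$$
(T_z)_n\cong\kk[x_0,x_1]_{k+n\ell}\qquad\text{and}\qquad\deg z=(k+2-2\epsilon)/\ell .
$$
\end{example}

\subsection{Koszul complexes of conic divisorial ideals}
Let $V$ be the vector space with basis $\{e_y\mid y\in\calA\}$. We fix an order on $\calA$ and denote by $e_J$ ($J\subset\calA$) the resulting basis of the exterior algebra $\bigwedge V$.
Let $\partial$ be the graded derivation of $\bigwedge V$ with $\partial e_y=1$ for all $y$. Then $\partial^2=0$.

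\begin{definition}
For $z\in\sfM_\RR$, let $K(z)$ be the subcomplex of $(\bigwedge V,\partial)$ spanned by the elements $e_J$ with $\Sigma J\le z$.
We denote by $K_j(z)$ its part of exterior degree $j$, and by $H_j(z)$ its $j$-th homology.
\end{definition}

For $z\in\sfM$, this is the augmented chain complex of the squarefree divisor complex studied in \cite{BH}.
If $z'\le z$, then $K(z')\subset K(z)$, and we obtain a natural map $H_j(z')\rightarrow H_j(z)$.

\begin{lemma}
\label{lem_tor}
Let $z\in\sfM_\RR$.
\begin{enumerate}[\rm (1)]
\item For each $m\in\sfM$, the component of $\Tor_j^S(T_z,\kk)$ of multidegree $m$ is isomorphic to $H_j(z+m)$.
\item For each $y\in\calA$, every cycle of $K(z-y)$ is a boundary in $K(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We compute $\Tor$ by the Koszul complex $\bigwedge V\otimes_\kk T_z$. Its component of multidegree $m$ has the basis $e_J\otimes t^{m-\Sigma J}$, where $m-\Sigma J+z\in C$. Forgetting the second factor identifies it with $K(z+m)$.

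(2) If $\eta\in K(z-y)$ is a cycle, then $e_y\wedge\eta\in K(z)$ and $\partial(e_y\wedge\eta)=\eta$.
\end{proof}

A face $G$ of $P$ is a full-dimensional lattice polytope in its own affine hull, and its edges have the same lattice lengths as in $P$.
For $\zeta\in L_G$, we denote by $K^G(\zeta)$ and $H_j^G(\zeta)$ the above objects for $G$. Thus $K^G(\zeta)$ is spanned by the $e_J$ with $J\subset\calA_G$ and $\zeta-\Sigma J\in C_G$.

\subsection{Passing between conic classes}
For a facet $G$, let $K^{>G}(z)\subset K(z)$ be the span of those $e_J\in K(z)$ for which $\sigma_G(z-\Sigma J)>0$.
It is a subcomplex, because $\sigma_G\ge0$ on $\calA$.
The quotient is built from conic classes of the facet.

\begin{lemma}
\label{lem_onewall}
For each $j\ge0$, we have
$$
H_j\big(K(z)/K^{>G}(z)\big)\cong\bigoplus_I H^G_{j-|I|}(z-\Sigma I),
$$
where $I$ runs over the subsets of $\calA\setminus\calA_G$ with $|I|\le j$ and $\sigma_G(z-\Sigma I)=0$.
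\end{lemma}

\begin{proof}
The quotient has a basis consisting of the elements $e_{J'}\wedge e_I$, where $J'\subset\calA_G$, $I\subset\calA\setminus\calA_G$ and $z-\Sigma I-\Sigma J'\in C_G$.
Since $\sigma_G$ vanishes on $\calA_G$, the last condition says that $z-\Sigma I\in L_G$ and $e_{J'}\in K^G(z-\Sigma I)$.
Since $\sigma_G>0$ on $I$, each term of $e_{J'}\wedge\partial e_I$ lies in $K^{>G}(z)$.
Hence the differential of the quotient sends $e_{J'}\wedge e_I$ to $\partial e_{J'}\wedge e_I$, and the quotient is the direct sum of the complexes $K^G(z-\Sigma I)\wedge e_I$.
\end{proof}

We now walk through the cells along a line, crossing one wall at a time.

\begin{proposition}
\label{prop_wall}
Let $z\in\sfM_\RR$, let $w$ be an interior point of $C$, and let $j\ge0$.
Assume that $H_i^G(\zeta)=0$ for every facet $G$, every $0\le i\le j$ and every $\zeta\in L_G$ with
$$
\deg\zeta\ge\deg(z-w)-(j-i).
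$$
Then the natural map $H_j(z-w)\rightarrow H_j(z)$ is surjective.
\end{proposition}

\begin{proof}
The cone $C$ is closed and $\calA$ has finitely many subsets. Hence adding a sufficiently small element of $C$ to $z$ changes neither $K(z)$ nor $K(z-w)$, and it preserves the assumption.
We may therefore move $z$ freely in a non-empty open set.
For a facet $G$ and a subset $J\subset\calA$, we put
$$
\theta_{G,J}\coloneqq\sigma_G(z-\Sigma J)/\sigma_G(w).
$$
The linear forms $\sigma_G/\sigma_G(w)$ are pairwise distinct. Thus we may assume that $\theta_{G,J}\neq\theta_{G',J'}$ whenever $G\neq G'$.

We have $e_J\in K(z-\theta w)$ if and only if $\theta\le\theta_{G,J}$ for all $G$.
As $\theta$ increases from $0$ to $1$, the complex $K(z-\theta w)$ therefore decreases from $K(z)$ to $K(z-w)$ in finitely many steps.
Each step takes place immediately after a value $\theta\in[0,1)$ of the form $\theta_{G,J}$, and the facet $G$ is determined by $\theta$.
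At this step $K(z-\theta w)$ is replaced by $K^{>G}(z-\theta w)$.

For $|I|\le j$, we have $\deg(z-\theta w-\Sigma I)\ge\deg(z-w)-|I|$.
By Lemma~\ref{lem_onewall} and the assumption with $i=j-|I|$, the quotient $K(z-\theta w)/K^{>G}(z-\theta w)$ has no homology in degree $j$.
Hence each step is surjective on $H_j$, and so is their composition.
\end{proof}

\section{Syzygies of conic divisorial ideals}
\label{sec_vanishing}

In this section, $\ell$ is a positive real number with $\ell\ge d$, and we assume that each edge of $P$ has lattice length at least $\ell$.

When $d\ge1$, we fix a vertex $v$ of $P\times\{1\}$ and $d$ edges at $v$ whose primitive direction vectors $u_1,\dots,u_d\in\sfM$ are linearly independent. We set
\begin{equation}
\label{def_w}
a\coloneqq\frac{1}{\ell}\,v,\qquad b_i\coloneqq a+u_i\quad(1\le i\le d),\qquad w\coloneqq d\,a+\sum_{i=1}^d b_i .
\end{equation}
Since the edges are long, $v+\ell u_i\in P\times\{1\}$. Hence $a,b_1,\dots,b_d$ lie in $C$, and each has degree $1/\ell$.
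They form a basis of $\sfM_\RR$, so $w$ is an interior point of $C$. Its degree is $2d/\ell$. We will also use that
\begin{equation}
\label{segment}
a+\theta u_i\in C\quad\text{and}\quad b_i-\theta u_i\in C\qquad\text{for all }0\le\theta\le1 .
\end{equation}

\begin{theorem}
\label{thm_vanishing}
With the above assumptions, we have $H_j(z)=0$ for all $j\ge0$ and all $z\in\sfM_\RR$ such that
\begin{equation}
\label{bound}
\deg z\ge j+1+\frac{j+d(d+1)}{\ell}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $d$, and for fixed $d$, induction on $j$.

\medskip

\noindent({\bf The case $d=0$}):
The set $\calA$ consists of one point $y$, and $\deg z\ge1$ implies $y\le z$. Thus $K(z)$ is the acyclic complex $\kk e_y\rightarrow\kk$.

\medskip

\noindent({\bf The case $d\ge1$}):
Let $z$ satisfy (\ref{bound}), and let $w$ be as in (\ref{def_w}). We show that the map $H_j(z-w)\rightarrow H_j(z)$ is both surjective and zero.

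Let $G$ be a facet and let $0\le i\le j$. If $\zeta\in L_G$ satisfies $\deg\zeta\ge\deg(z-w)-(j-i)$, then
$$
\deg\zeta\ge i+1+\frac{j+d(d+1)-2d}{\ell}\ge i+1+\frac{i+(d-1)d}{\ell}.
$$
The edges of $G$ have lattice length at least $\ell$, so $H_i^G(\zeta)=0$ by the induction on $d$. By Proposition~\ref{prop_wall}, the map is surjective.

Next, let $1\le m\le j$, and let $z'$ satisfy $\deg z'=\deg z-1-m/\ell$. Then
$$
\deg z'\ge j+\frac{j-m+d(d+1)}{\ell}\ge(j-m)+1+\frac{(j-m)+d(d+1)}{\ell},
$$
and so $H_{j-m}(z')=0$ by the induction on $j$.
Since also $\deg z\ge j+1+d/\ell$, the map is zero by Lemma~\ref{key_lem} below.
\end{proof}

It remains to prove the following lemma.
Although $w$ has degree $2d/\ell$, the lemma asks for the vanishing of $H_{j-1}$ only in a degree that is lower by $1+1/\ell$ than that of $z$.
This is the reason why $p$ enters our bound additively.

\begin{lemma}
\label{key_lem}
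Let $d\ge1$ and $j\ge0$, and let $z\in\sfM_\RR$ satisfy $\deg z\ge j+1+d/\ell$.
Assume that $H_{j-m}(z')=0$ for all $1\le m\le j$ and all $z'$ with $\deg z'=\deg z-1-m/\ell$.
Then the natural map $H_j(z-w)\rightarrow H_j(z)$ is zero.
\end{lemma}

\begin{proof}
Let $E\subset\sfM_\RR$ be the affine hyperplane of points of degree one. We introduce coordinates on $E$ by writing $x=v+\sum_i x_iu_i$.
The lattice $\Lambda\coloneqq v+\sum_i\ZZ u_i\subset\sfM$ is the vertex set of a decomposition of $E$ into the cubes
$$
q=(y,I)\coloneqq y+\sum_{i\in I}[0,1]\,u_i\qquad(y\in\Lambda,\ I\subset\{1,\dots,d\}).
$$
We denote the boundary operator of cubical or simplicial chains by $\delta$. The augmentation, which sends each vertex to $1$, is denoted by $\varepsilon$.

\medskip

\noindent({\bf The first step}):
We label the cube $q=(y,I)$ by
$$
\lambda(q)\coloneqq y+\sum_{i\in I}b_i,\qquad\text{so that}\qquad\deg\lambda(q)=1+\frac{\dim q}{\ell}.
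$$
For $i\in I$, the facets $(y,I\setminus\{i\})$ and $(y+u_i,I\setminus\{i\})$ of $q$ have the labels $\lambda(q)-b_i$ and $\lambda(q)-a$, respectively.
Hence $\lambda(q')\le\lambda(q)$ for every face $q'$ of $q$.
For $\rho\in\sfM_\RR$, it follows that
$$
\calQ(\rho)\coloneqq\{q\mid\text{all vertices of $q$ lie in $\calA$, and }\lambda(q)\le\rho\}
$$
is a cubical complex. It need not be acyclic, so we compare it with the convex polytope
$$
\Omega(\rho)\coloneqq\Big\{x\in E\ \Big|\ \sum_{i=1}^d b_i\le x\ \text{ and }\ x+d\,a\le\rho\Big\}\subset P\times\{1\}.
$$
Both $\calQ(\rho)$ and $\Omega(\rho)$ increase with $\rho$. We claim that
\begin{equation}
\label{nonempty}
\Omega(\rho)\neq\emptyset\iff w\le\rho,\qquad\text{provided that }\deg\rho\ge1+d/\ell .
\end{equation}
The implication from left to right is clear. Conversely, suppose that $r\coloneqq\rho-w$ lies in $C$.
We have $\deg r\ge1-d/\ell\ge0$, so there is $s\in[0,1]$ with $\deg(sr)=1-d/\ell$. Then $\sum_ib_i+sr\in\Omega(\rho)$.

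\medskip

\noindent({\bf The second step}):
For $x\in E$, let $\square(x)$ be the cube whose vertices are the points $y\in\Lambda$ with $x_i-1\le y_i\le x_i$ for all $i$.
We claim that
\begin{equation}
\label{carrier}
x\in\Omega(\rho)\ \Longrightarrow\ \square(x)\in\calQ(\rho).
\end{equation}
A vertex of $\square(x)$ has the form $x-\sum_i\theta_iu_i$ with $0\le\theta_i\le1$. It equals
$$
\Big(x-\sum_ib_i\Big)+\sum_i(b_i-\theta_iu_i),
$$
which lies in $C$ by (\ref{segment}). Since it is a lattice point of degree one, it belongs to $\calA$.

Next, we write $\square(x)=(y,I)$, where $I=\{i\mid x_i\in\ZZ\}$. Then $x=y+\sum_{i\in I}u_i+\sum_{i\notin I}\theta_iu_i$ with $0<\theta_i<1$. Using $b_i=a+u_i$, we obtain
$$
\rho-\lambda(\square(x))=(\rho-x-d\,a)+\sum_{i\notin I}(a+\theta_iu_i)\in C .
$$
This proves (\ref{carrier}).

\medskip

\noindent({\bf The third step}):
For $J\subset\calA$, we put $\Omega_J\coloneqq\Omega(z-\Sigma J)$ and $\calQ_J\coloneqq\calQ(z-\Sigma J)$.
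We choose a triangulation $\calT$ of $P\times\{1\}$ in which every $\Omega_J$, and every intersection of $P\times\{1\}$ with a hyperplane $\{x_i=k\}$ ($k\in\ZZ$), is a subcomplex.
This is possible because only finitely many polytopes are involved.
The cube $\square(x)$ is constant on the relative interior of each simplex $\tau\in\calT$, and we denote it by $\square(\tau)$.
If $\tau'$ is a face of $\tau$, then $\square(\tau)\subset\square(\tau')$, because the inequalities defining the vertices of $\square(x)$ are closed conditions on $x$.

Let $\calT'$ be the barycentric subdivision of $\calT$. A simplex $s$ of $\calT'$ is a chain $\tau_0\subsetneq\dots\subsetneq\tau_k$ in $\calT$, and we put $\square(s)\coloneqq\square(\tau_0)$.
Then $\square(s')\subset\square(s)$ for every face $s'$ of $s$.

We construct a chain map $\varphi$ from the simplicial chains of $\calT'$ to the cubical chains of $E$, such that $\varepsilon\varphi=\varepsilon$ and $\varphi(s)$ is supported in $\square(s)$.
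If $s$ is a vertex, we let $\varphi(s)$ be any vertex of $\square(s)$.
If $\dim s>0$, then by induction $\varphi(\delta s)$ is a cycle of the augmented chain complex of the cube $\square(s)$. This complex is exact, so we can choose $\varphi(s)$ in it with $\delta\varphi(s)=\varphi(\delta s)$.

If $s\subset\Omega_J$, then the barycenter $x$ of $\tau_0$ lies in $\Omega_J$, and $\square(s)=\square(x)$. By (\ref{carrier}), we conclude that
\begin{equation}
\label{phi}
\varphi\big(C_\bullet(\Omega_J)\big)\subset C_\bullet(\calQ_J)\qquad\text{for all }J\subset\calA,
\end{equation}
where $C_\bullet(\Omega_J)$ is formed with respect to $\calT'$.

\medskip

\noindent({\bf The fourth step}):
We consider the spaces
\begin{align*}
B_{m,n}&\coloneqq\bigoplus_{|J|=n}C_m(\Omega_J)\otimes e_J,\\
D_{m,n}&\coloneqq\bigoplus_{|J|=n}C_m(\calQ_J)\otimes e_J=\bigoplus_q\ q\otimes K_n(z-\lambda(q)),
\end{align*}
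where $q$ runs over the $m$-dimensional cubes with all vertices in $\calA$.
Deleting an element of $J$ enlarges $\Omega_J$ and $\calQ_J$. Hence $\delta$ and $\partial$ act on $B$ and on $D$, and they commute.
By (\ref{phi}), $\varphi$ induces a map $B\rightarrow D$ which commutes with $\delta$, $\partial$ and $\varepsilon$.

If $|J|\le j$, then $\deg(z-\Sigma J)\ge1+d/\ell$. By (\ref{nonempty}), $\Omega_J$ is then non-empty exactly when $e_J\in K(z-w)$.
A non-empty $\Omega_J$ is convex, and therefore the sequence
\begin{equation}
\label{row}
\cdots\xrightarrow{\ \delta\ }B_{1,n}\xrightarrow{\ \delta\ }B_{0,n}\xrightarrow{\ \varepsilon\ }K_n(z-w)\longrightarrow0
\end{equation}
is exact for all $n\le j$.

Let $\eta\in K_j(z-w)$ be a cycle. We choose $\beta_0\in B_{0,j}$ with $\varepsilon\beta_0=\eta$. Then $\varepsilon\partial\beta_0=\partial\eta=0$.
By the exactness of (\ref{row}), we can successively choose $\beta_m\in B_{m,j-m}$ with $\delta\beta_m=\partial\beta_{m-1}$ for $1\le m\le j$. Indeed, for $m\ge2$ we have $\delta\partial\beta_{m-1}=\partial\partial\beta_{m-2}=0$.
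The elements $\gamma_m\coloneqq\varphi(\beta_m)\in D_{m,j-m}$ then satisfy
\begin{equation}
\label{zigzag}
\varepsilon\gamma_0=\eta,\qquad\partial\gamma_m=\delta\gamma_{m+1}\quad(0\le m\le j),
\end{equation}
where $\gamma_{j+1}\coloneqq0$.

\medskip

\noindent({\bf The fifth step}):
We modify the $\gamma_m$, keeping (\ref{zigzag}), until only $\gamma_0$ remains.
Suppose that $1\le m\le j$ and that $\gamma_k=0$ for all $k>m$. Then $\partial\gamma_m=0$.
Thus the coefficient of each $m$-dimensional cube $q$ in $\gamma_m$ is a cycle in $K_{j-m}(z-\lambda(q))$.
Since $\deg(z-\lambda(q))=\deg z-1-m/\ell$, the assumption of the lemma shows that this cycle is a boundary in $K(z-\lambda(q))$.
Hence $\gamma_m=\partial\xi$ for some $\xi\in D_{m,j-m+1}$.

We replace $\gamma_m$ by $0$ and $\gamma_{m-1}$ by $\gamma_{m-1}-\delta\xi$. The relations (\ref{zigzag}) are preserved, because
$$
\partial(\gamma_{m-1}-\delta\xi)=\delta\gamma_m-\delta\gamma_m=0,\qquad\delta\delta=0,\qquad\varepsilon\delta=0 .
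$$
After doing this for $m=j,j-1,\dots,1$, we have $\partial\gamma_0=0$ and $\varepsilon\gamma_0=\eta$.
Writing $\gamma_0=\sum_y y\otimes\eta_y$ with $y\in\calA\cap\Lambda$, we see that $\eta=\sum_y\eta_y$, where each $\eta_y$ is a cycle of $K(z-y)$.
By Lemma~\ref{lem_tor}(2), $\eta$ is a boundary in $K(z)$.
\end{proof}

Theorem~\ref{conic_intro} follows from Theorem~\ref{thm_vanishing} and Lemma~\ref{lem_tor}(1). The next example shows that its dependence on $j$ cannot be improved.

\begin{example}
\label{ex_sharp}
Let $P=[0,\ell]$ and $1\le j\le\ell-1$. We take $z$ as in Example~\ref{ex_segment}, with $k=j-1$.
The kernel $\mathcal{M}$ of the evaluation map $V\otimes\calO_{\PP^1}\rightarrow\calO_{\PP^1}(\ell)$ is isomorphic to $\calO_{\PP^1}(-1)^{\oplus\ell}$.
By the standard description of Koszul homology through $\mathcal{M}$ (see \cite[Section~1]{EL}), we have
$$
\Tor^S_j(T_z,\kk)_{j+1}\cong H^1\big(\PP^1,\textstyle\bigwedge^{j+1}\mathcal{M}\otimes\calO_{\PP^1}(j-1)\big)\cong H^1\big(\PP^1,\calO_{\PP^1}(-2)\big)^{\oplus\binom{\ell}{j+1}}\neq0 .
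$$
Hence $H_j(z')\neq0$ for some $z'$ of degree $j+1+(j+1-2\epsilon)/\ell$.

The same happens for the cube $[0,\ell]^d$, because $K(\zeta)=K^G(\zeta)$ for any face $G$ and any $\zeta\in L_G$.
Thus, in every dimension $d\ge1$, the numerator $j+d(d+1)$ in (\ref{bound}) cannot be replaced by $\kappa j+c$ with constants $\kappa<1$ and $c$ depending only on $d$.
\end{example}

\section{Property $N_p$ for polytopes with long edges}
\label{sec_Np}

We now specialize to the trivial conic class $T_0=R$.

\begin{theorem}
\label{thm_Np}
Let $P$ be a lattice polytope of dimension $d\ge1$, each of whose edges has lattice length at least $\ell$.
\begin{enumerate}[\rm (1)]
\item If $\ell\ge d$, then $\Tor_j^S(R,\kk)_{j+q}=0$ whenever $(q-1)\ell\ge d(d+1)+j$.
\item If $\ell\ge d(d+1)+p$, then $P$ satisfies $N_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem_tor}(1), the space in question is the direct sum of the $H_j(m)$ over all $m\in\sfM$ of degree $j+q$. These vanish by Theorem~\ref{thm_vanishing}.

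(2) By (1), we have $\Tor_j^S(R,\kk)_n=0$ for $0\le j\le p$ and $n\ge j+2$.
The map $S\rightarrow R$ is bijective in degrees $0$ and $1$. Hence the case $j=0$ shows that it is surjective, and its kernel contains no linear forms.
It follows that $\Tor_j^S(R,\kk)_n=0$ for $j\ge1$ and $n\le j$. Thus $\Tor_j^S(R,\kk)$ is concentrated in degree $j+1$ for $1\le j\le p$.
\end{proof}

\begin{corollary}
\label{cor_toric}
Let $X$ be a normal projective toric variety of dimension $d\ge1$, and let $L$ be a line bundle on $X$ such that
$$
L\cdot\Gamma\ge d(d+1)+p\qquad\text{for every torus invariant curve }\Gamma\subset X.
$$
Then $L$ is very ample, and the embedding given by $H^0(X,L)$ satisfies $N_p$.
\end{corollary}

\begin{proof}
By the toric Kleiman criterion, $L$ is ample. Hence it corresponds to a $d$-dimensional lattice polytope $P$.
The edges of $P$ correspond to the invariant curves $\Gamma$ and have lattice lengths $L\cdot\Gamma$, and $\bigoplus_{n\ge0}H^0(X,L^{\otimes n})$ is the Ehrhart ring of $P$ (see \cite[Chapters~5 and 6]{CLS}).
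The assertion follows from Theorem~\ref{thm_Np}(2).
\end{proof}

The theorem applies to line bundles which are not multiples of any other line bundle.

\begin{example}
Let $d\ge2$, let $n_0,\dots,n_d$ be pairwise coprime positive integers, and put $N\coloneqq n_0\cdots n_d$. We consider the simplex
$$
P=\Big\{x\in\RR_{\ge0}^{d+1}\ \Big|\ \sum_in_ix_i=N\Big\},
$$
which is a lattice polytope in its affine hull.
Its Ehrhart ring is the $N$-th Veronese subring of $\kk[x_0,\dots,x_d]$ with $\deg x_i=n_i$, and its toric variety is the weighted projective space $\PP(n_0,\dots,n_d)$.

The edge joining the $i$-th and $k$-th vertices has lattice length $N/(n_in_k)$.
These lengths have no common divisor greater than one, so $P$ is not a proper dilation of a lattice polytope.
By Theorem~\ref{thm_Np}, $P$ satisfies $N_p$ whenever
$$
0\le p\le\min_{i\neq k}\frac{N}{n_in_k}-d(d+1).
$$
For $\PP(5,7,8,9)$, the shortest edge has length $35$. Hence the ample generator $\calO(2520)$ of its Picard group satisfies $N_{23}$.
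\end{example}

\begin{remark}
\label{rem_bounds}
Any bound in Problem~\ref{problem} must grow at least linearly in each of $p$ and $d$.
\begin{enumerate}[(1)]
\item In characteristic zero, $\calO_{\PP^d}(\ell)$ fails $N_{3\ell-2}$ for $d\ge2$ and $\ell\ge3$ by \cite{OP}.
Thus, for fixed $d\ge2$, Theorem~\ref{thm_Np}(2) is asymptotically within a factor of three of the best possible bound as $p\rightarrow\infty$.
\item Let $d\ge3$. Following \cite{EW}, we consider
$$
\Delta=\conv\big(0,\mathbf{e}_1,\dots,\mathbf{e}_{d-1},\ \mathbf{e}_1+\dots+\mathbf{e}_{d-1}+(d-1)\mathbf{e}_d\big)\subset\RR^d .
$$
The dilation $n\Delta$ contains a lattice point with last coordinate $1$ if and only if $n\ge d-1$.
Since all last coordinates are non-negative, $(d-2)\Delta$ fails $N_0$.
\end{enumerate}
Consequently, for $d\ge3$, the least constant $c(d)$ in Problem~\ref{problem} satisfies
$$
d-1\le c(d)\le d(d+1).
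$$
The upper bound is the sum $2+4+\dots+2d$ of the losses in the successive passages to a facet in the proof of Theorem~\ref{thm_vanishing}. Whether $c(d)=d-1$ is not decided here.
\end{remark}

\end{document}
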